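\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\mathinner{.\,.}}
\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\ISA}{ISA}
\DeclareMathOperator{\COUNT}{COUNT}
\DeclareMathOperator{\cnt}{cnt}

\title{Optimal Inverse Suffix Array Queries in Succinct Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The suffix array ($\SA$) of a text maps each lexicographic rank to the position of the suffix of that rank, and the inverse suffix array ($\ISA$) maps positions to ranks. For a text of length $n$ over $\sigma$ letters, Thankachan [FOCS 2026] answered $\ISA$ queries in doubly logarithmic time using the packed text and $o(n\log\sigma)+O(n)$ further bits. Kempa and Kociumaka then achieved constant time in $O(n\log\sigma)$ bits. We ask \emph{how fast these queries can be when the leading space term must be $n\log\sigma$, with coefficient one}.

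When the text is kept in packed form, we answer $\ISA$ queries in $O(\tau)$ time with $O((n/\tau)\log\sigma+n\log\log\log\sigma)$ auxiliary bits. We prove that this is optimal for every auxiliary budget of $\Omega(n\log\log\log\sigma)$ bits, which is the whole range of Thankachan's theorem. When the text may be re-encoded, we achieve constant time in $n\log\sigma+O(n\log\log\sigma)$ bits in total, with optimal-time substring extraction and high-order entropy compression. For every fixed alphabet, on the other hand, any encoding with constant query time needs $n\log\sigma+\Omega(n)$ bits. Thus succinct constant-time inverse suffix arrays exist if and only if $\sigma\to\infty$. Finally, we give an encoding in $n\log\sigma+O((n/\tau)\log\sigma+n\log\log\sigma)$ bits that answers $\SA$ queries in $O(\tau\sqrt{\log_\sigma n})$ time, where the FM-index takes $O(\tau\log_\sigma n)$.
\end{abstract}

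\section{Introduction and Related Work}

Consider a text $T[0\dd n)$ whose first $n-1$ characters belong to $[1\dd\sigma]$, where $2\le\sigma\le n$, and whose last character is the sentinel $\$=0$. We do not count the sentinel in $\sigma$, so the text takes $n\log\sigma$ bits, up to lower-order terms. The \emph{suffix array} $\SA[0\dd n)$ gives the starting positions of the suffixes in sorted order. The \emph{inverse suffix array} gives, for each position $j$, the number $\ISA[j]$ of suffixes smaller than $T[j\dd n)$. For $T=\text{cocoa\$}$, for example, $\SA=[5,4,2,0,3,1]$ and $\ISA=[3,5,2,4,1,0]$. Written out, each array takes $\Theta(n\log n)$ bits. We study access to their entries in space close to that of the text.

\subsection{Space Regimes and Known Trade-offs}

We write $\log x$ for $\max\{1,\log_2x\}$, and $\epsilon>0$ is any fixed constant.

\paragraph{Compact Space.}
A structure is \emph{compact} if it takes $O(n\log\sigma)$ bits. The compressed suffix array of Grossi and Vitter~\cite{GV05} is compact and answers both queries in $O(\log_\sigma^\epsilon n)$ time, with a leading coefficient of at least two in its space bound. Kempa and Kociumaka recently reduced the $\ISA$ time in compact space to $O(1)$~\cite{KK26a}. They also showed that compact structures for binary texts need $\Omega(\log\log n/\log\log\log n)$ time for $\SA$ queries~\cite{KK26b}.

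\paragraph{Succinct Space.}
A structure is \emph{succinct} if it takes $(1+o(1))n\log\sigma$ bits. The classical solution is the FM-index~\cite{FM05}. In the version of Belazzougui and Navarro~\cite{BN14}, it exceeds $n\log\sigma$ by $O((n/\tau)\log\sigma+n\log\log\sigma)$ bits and answers both queries in $O(\tau\log_\sigma n)$ time.

\paragraph{Auxiliary Space.}
Thankachan~\cite[Theorem 1.2]{Tha26a} obtained much faster $\ISA$ queries by adding a small index to the packed text. Table~\ref{tab} lists his three trade-offs. Each supports $\SA$ queries in time $O(t_{\ISA}\,\tau\log_\sigma n)$, and the same paper proves a lower bound for $\SA$ queries in this model. A later paper~\cite{Tha26b} reaches $O(n/\tau)$ auxiliary words, for any $\tau$, with time $\tau^3\log^{O(1)}n$ for both queries.

These results leave two questions. \emph{What is the optimal $\ISA$ query time for a given amount of auxiliary space? Can any succinct structure answer $\ISA$ queries in constant time?}

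\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Reference}&\textbf{Space (in bits)}&\textbf{$\ISA$ query time}\\\hline
\multicolumn{3}{|c|}{\emph{In addition to the packed text}}\\\hline
\cite{Tha26a}&$O(\frac n\tau\log\sigma+n\log^\epsilon\sigma)$&$O(\tau+\log\log n/\log\log\sigma)$\\
\cite{Tha26a}&$O(\frac n\tau\log\sigma+n\log\log\sigma)$&$O(\tau+\log\log_\sigma n)$\\
\cite{Tha26a}&$O(\frac n\tau\log\sigma+n\log\log\log\sigma)$&$O((\tau+\log\log\log\sigma)\log\log\sigma+\log\log n)$\\
Theorem~\ref{thm:aux}&$O(\frac n\tau\log\sigma+n\log\log\log\sigma)$&$O(\tau)$\\\hline
\multicolumn{3}{|c|}{\emph{In total}}\\\hline
\cite{BN14}&$n\log\sigma+O(\frac n\tau\log\sigma+n\log\log\sigma)$&$O(\tau\log_\sigma n)$\\
\cite{KK26a}&$O(n\log\sigma)$&$O(1)$\\
Theorem~\ref{thm:const}&$n\log\sigma+O(n\log\log\sigma)$&$O(1)$\\\hline
\end{tabular}
\caption{Known and new bounds for $\ISA$ queries, where $1\le\tau=O(\log\sigma)$.}\label{tab}
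\end{table}

\subsection{Our Results}

Our upper bounds are for the word RAM and our lower bounds for the cell-probe model. Words and cells have $w$ bits, where $\log n\le w=O(\log n)$. All structures are deterministic, and all bounds are worst-case. The \emph{packed} text stores the characters consecutively, in $\lambda=\lceil\log_2(\sigma+1)\rceil$ bits each.

\begin{theorem}[\bf Optimal Auxiliary Index]\label{thm:aux}
Let $\tau$ be an integer with $1\le\tau=O(\log\sigma)$. Given the packed text, an index of
\[
O\big((n/\tau)\log\sigma+n\log\log\log\sigma\big)
\]
bits answers $\ISA$ queries in $O(\tau)$ time and $\SA$ queries in $O(\tau^2\log_\sigma n)$ time. Conversely, any index of $O((n/\tau)\log\sigma)$ bits needs $\Omega(\tau)$ time for $\ISA$ queries.
\end{theorem}

This bound subsumes all three trade-offs of~\cite{Tha26a}. For every budget of $\Theta(r)$ bits with $n\log\log\log\sigma\le r\le n\log\sigma$, it determines the optimal $\ISA$ query time to be $\Theta((n\log\sigma)/r)$. In particular, no succinct structure that keeps the packed text has constant query time. Re-encoding the text removes this obstacle. Let $H_k$ be the $k$th-order empirical entropy of $T$.

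\begin{theorem}[\bf Constant Time in Compressed Space]\label{thm:const}
There is an encoding of $T$ that answers $\ISA$ queries in $O(1)$ time, extracts any substring of length $m$ in $O(1+m/\log_\sigma n)$ time, and, for all $k\ge0$ simultaneously, takes at most
\[
nH_k+O\big(n\log\log\sigma+nk\log^2\sigma/\log n\big)
\]
bits. In particular, it takes at most $n\log\sigma+O(n\log\log\sigma)$ bits. With $O((n/\tau)\log\sigma)$ more bits, for any $\tau\ge1$, it answers $\SA$ queries in $O(\tau\log_\sigma n)$ time.
\end{theorem}

For a fixed alphabet the excess over $n\log\sigma$ is $O(n)$. This is optimal, however the text is encoded.

\begin{theorem}[\bf Redundancy for Fixed Alphabets]\label{thm:lb}
For every fixed $\sigma\ge2$ there is a constant $c>0$ with the following property. Any encoding that answers $\ISA$ queries with $t$ probes, where $1\le t\le c\sqrt{\log n}$, needs $n\log\sigma+\Omega(n/(t^3\log t))$ bits.
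\end{theorem}

Theorems~\ref{thm:const} and~\ref{thm:lb} together answer the second question for all alphabet sizes.

\begin{corollary}
Let $\sigma=\sigma(n)$. Constant-time $\ISA$ queries are possible in $(1+o(1))n\log\sigma$ bits if and only if $\sigma\to\infty$.
\end{corollary}

\paragraph{Faster Suffix Array Queries.}
The same tools give a different encoding that favors $\SA$ queries. To our knowledge, it is the first succinct one with $\SA$ query time $o(\log_\sigma n)$.

\begin{theorem}[\bf Sublogarithmic $\SA$ Queries]\label{thm:sa}
For every integer $1\le\tau=O(\log\sigma)$, there is an encoding of $T$ in $n\log\sigma+O((n/\tau)\log\sigma+n\log\log\sigma)$ bits that answers $\SA$ and $\ISA$ queries in $O(\tau\sqrt{\log_\sigma n})$ time.
\end{theorem}

\paragraph{Techniques.}
As in~\cite{Tha26a}, we compute $\ISA[j]$ from a sample $\ISA[s]$ to its right and the characters $T[j\dd s)$, which the index does not store. That paper needs a growing number of jumps to get from $s$ to $j$. We need at most four. The pair $(T[j\dd s),\ISA[s])$ is a key of rank $\ISA[j]$ in a set of $n$ keys. The bucketing method of Belazzougui, Boldi, Pagh and Vigna~\cite{BBPV09} finds such a rank from a small shared dictionary and a short hint. We store hints only for the keys that will be queried, so we can afford a dictionary for every jump length.

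For very small alphabets, the last jump uses synchronizing sets and treats periodic positions separately, following Kempa and Kociumaka~\cite{KK19,KK23}. Such jumps are closely related to their prefix special rank queries~\cite{KK26a,KK26b}, but here they must be supported in far less space than the characters themselves. To jump over many words of text in constant time, we apply Prezza's in-place fingerprinting~\cite{Pre21} to a compressed text. Theorem~\ref{thm:lb} builds on Golynski's cell-erasure method~\cite{Gol09}.

\paragraph{Roadmap.}
Section~\ref{sec:pre} collects known tools, and Section~\ref{sec:blocks} builds the jump structures. Section~\ref{sec:isa} proves the upper bounds of Theorems~\ref{thm:aux} and~\ref{thm:const}, and Section~\ref{sec:sa} proves Theorem~\ref{thm:sa}. Both lower bounds are in Section~\ref{sec:lb}. Section~\ref{sec:end} states what remains open.

\section{Preliminaries}\label{sec:pre}

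We assume that $n$ is sufficiently large. Note that $\lambda=\Theta(\log\sigma)$. Let $D$ be the largest power of two with $D\lambda\le\max\{\lambda,\frac12\log n\}$, so that $D=\Theta(\log_\sigma n)$.

\subsection{Rank and Select Queries}

We use three standard structures, all with constant query time.
\begin{itemize}
\item \textbf{Bit vector}~\cite{Jac89,CM96}: rank and select on $m$ bits, in $O(m)$ bits.
\item \textbf{Indexable dictionary}~\cite{RRR07}: a set of $m$ integers from $[0\dd u)$, with $u=n^{O(1)}$, in $O(m\log(u/m)+\log n)$ bits. It returns the member of a given rank and the rank of a given member.
\item \textbf{Hash table}~\cite{FKS84}: $m$ keys and values of $O(\log n)$ bits each, in $O(m\log n)$ bits.
\end{itemize}
We also use the following consequence of monotone minimal perfect hashing.

\begin{lemma}[\cite{BBPV09,BN14}; see also~\cite{Tha26a}]\label{lem:partial}
Let $S[0\dd m)$ be a string over $[0\dd\sigma]$, with $\sigma\le m$. There is a structure of $O(m\log\log\lambda)$ bits, for word size $\Theta(\log m)$, that does the following without access to $S$. Given $i$ and $S[i]$, it returns in $O(\log\lambda)$ time the number of occurrences of $S[i]$ in $S[0\dd i)$ and the number of characters of $S$ smaller than $S[i]$.
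\end{lemma}

\subsection{LF-Mapping and Permutations}

We call $\ISA[j]$ the \emph{row} of position $j$. A row is \emph{preceded by} a string $X$ if an occurrence of $X$ ends just before its suffix. Let $\COUNT[X]$ be the number of suffixes smaller than $X$, which excludes those that begin with $X$. The suffixes that begin with $X$ are ordered by what follows $X$. Hence, for $j<p<n$ and $X=T[j\dd p)$,
\begin{equation}\label{eq:lf}
\ISA[j]=\COUNT[X]+\big|\{r<\ISA[p]:\text{row $r$ is preceded by }X\}\big|.
\end{equation}
The case $|X|=1$ is the \emph{LF-mapping}. Apply Lemma~\ref{lem:partial} to the Burrows--Wheeler transform, which lists the character that cyclically precedes each row. The resulting $O(n\log\log\lambda)$ bits give $\ISA[j]$ from $\ISA[j+1]$ and $T[j]$ in $O(\log\lambda)$ time.

The next lemma is the shortcut method of Munro, Raman, Raman and Rao~\cite{MRRR12}, with relative pointers.

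\begin{lemma}\label{lem:invert}
Let $\pi$ be a permutation of $[0\dd m)$, where $m\le n$, in which elements of the same cycle differ by less than $K$. For any integer $b\ge1$, a structure of $O(n+(n/b)\log K)$ bits computes $\pi^{-1}$ in $O(b)$ time plus $O(b)$ evaluations of $\pi$.
\end{lemma}
\begin{proof}
On each cycle longer than $b$, mark every $b$th element in a bit vector. For each marked element, store its difference from the previous marked element of the cycle. To invert $x$, follow $\pi$ until it returns to $x$ or reaches a mark. In the latter case, move to the previous mark and follow $\pi$ from there to the predecessor of $x$.
\end{proof}

\subsection{Fingerprints and Synchronizing Sets}

We use Karp--Rabin fingerprints~\cite{KR87} with a modulus chosen to avoid all collisions.

\begin{lemma}\label{lem:prime}
Let $W=4\lceil\log n\rceil$. For every bit string of length $O(n\log n)$ there is a prime $q$ with $2^W<q<2^{W+1}$ such that distinct substrings of equal length $O(\log^2n)$, read as integers, are distinct modulo $q$.
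\end{lemma}
\begin{proof}
There are $n^2\log^{O(1)}n$ such pairs of substrings. Each difference has $O(\log^2n)$ prime factors, while the interval contains $\Omega(n^4/\log n)$ primes.
\end{proof}

Our jump structures use the text only through the following two \emph{text operations}.
\begin{itemize}
\item \emph{Read} a substring of $O(D)$ characters.
\item \emph{Name} a substring of $O(\log n)$ characters. A name has $O(\log n)$ bits. Two substrings of equal length, whose starting positions are congruent modulo $D$, must have equal names if and only if they are equal.
\end{itemize}
On the packed text, reading takes constant time. The residue from Lemma~\ref{lem:prime} serves as a name, and Horner's rule computes it in $O(1+m/D)$ time for a substring of length $m$.

\begin{lemma}[Synchronizing Sets~\cite{KK19}]\label{lem:sync}
For every integer $1\le\gamma\le n/2$ there is a set $A\subseteq[0\dd n-2\gamma]$ of size $O(n/\gamma)$ with the following properties.
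\begin{itemize}
\item \emph{Consistency:} if $T[i\dd i+2\gamma)=T[j\dd j+2\gamma)$, then $i\in A$ if and only if $j\in A$.
\item \emph{Density:} if $i\le n-3\gamma+1$ and $A\cap[i\dd i+\gamma)=\emptyset$, then $T[i\dd i+3\gamma-1)$ has a period of at most $\gamma/3$.
\end{itemize}
\end{lemma}

Recall also the periodicity lemma~\cite{FW65}: a string of length at least $a+b$ with periods $a$ and $b$ has period $\gcd(a,b)$.

\section{Building-Block Data Structures}\label{sec:blocks}

The structures in this section receive $\ISA[s]$ and a distance $k$, and return $\ISA[s-k]$. They specify their text operations by offsets from $s$ and never need $s$ itself. This will matter in Section~\ref{sec:sa}.

\subsection{Constant-Time Jumps from a Prescribed Set}

\begin{lemma}\label{lem:jump}
Let $g=O(\log n)$ be a power of two. Let $Q$ be a set of pairs $(s,k)$ in which $s<n$ is a multiple of $g$ and $1\le k\le\min\{2g,s\}$. There is a structure of $O(n+|Q|\log(g\lambda))$ bits that, given $\ISA[s]$ and $k$ with $(s,k)\in Q$, returns $\ISA[s-k]$. It uses $O(1)$ time and $O(1)$ text operations within $T[s-k\dd s)$.
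\end{lemma}

\begin{proof}
Let $\ell=2g\lambda$. Let $B$ and $N$ be the smallest powers of two with $B\ge\ell^2$ and $N\ge n$. Fix $k\in[1\dd2g]$, and give every position $j\in[0\dd n)$ the key
\[
\kappa_k(j)=T[j\dd j+k)\cdot N+\ISA[(j+k)\bmod n]<2^\ell N.
\]
Here the substring is taken cyclically and read as a $k\lambda$-bit integer. Since the sentinel is unique, the keys are distinct and are ordered like the suffixes. So $\kappa_k(j)$ has rank $\ISA[j]$ among them.

\emph{Buckets.} Cut the sorted list of keys after every $B$th key, and also wherever $\lfloor\kappa/(2^\ell B)\rfloor$ changes. This gives $\Theta(n/B)$ buckets of at most $B$ keys each. The \emph{height} of a bucket is the least $z\ge0$ for which $\lfloor\kappa/2^z\rfloor$ is the same for all its keys. Thus $z\le\ell+\log B$. Its \emph{identifier} is
\[
\big(2\lfloor\kappa/2^z\rfloor+1\big)\,2^z,
\]
which is determined by $z$ and any one of its keys.

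If the smallest and largest keys of a bucket are $x$ and $y$, its identifier lies in $[2x+1\dd2y+1]$. Indeed, for $z=0$ it equals $2x+1$. For $z>0$ it is twice the midpoint of the dyadic interval of length $2^z$ containing the bucket, and by minimality of $z$ that midpoint lies in $(x\dd y]$. Therefore the identifiers strictly increase from bucket to bucket.

\emph{Hints.} For each $(s,k)\in Q$ we store the height of the bucket of $\kappa_k(s-k)$ and the offset of this key in the bucket. This \emph{hint} has $O(\log\ell)$ bits. To locate it, we mark the rows of the multiples of $g$ in a bit vector. If $i$ marked rows precede $\ISA[s]$, the pair $(s,k)$ has address $2gi+k=O(n)$. A second bit vector marks the addresses of $Q$, and the hints are stored in address order. All this takes $O(n+|Q|\log\ell)$ bits.

The answer to a query is its offset plus the rank of the first key of its bucket. We obtain that rank in one of two ways.

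\emph{Case 1: $g\le D$.} Keys have $O(\log n)$ bits, so one read gives the key of the query, and the hint then gives the identifier. For each $k$ we store the identifiers in one indexable dictionary and the ranks of the first keys in another. A rank query on the first followed by a select query on the second gives the required value. For each $k$ the space is $O((n/B)(\ell+\log B))=O(n/\ell)$ bits, and so it is $O(n)$ bits in total.

\emph{Case 2: $g>D$.} Now $D$ divides $g$, and $\ell>\log n$. The value $\lfloor\kappa_k(s-k)/2^z\rfloor$ consists of a prefix of $T[s-k\dd s)$, whose length depends only on $k$ and $z$, followed by $O(\log n)$ leading bits of the next character or of $\ISA[s]$. Form the tuple consisting of $k$, $z$, the name of that prefix, and those bits.

For fixed $k$, the positions $s-k$ are all congruent modulo $D$. Hence two pairs of $Q$ have the same tuple if and only if they have the same $k$ and the same bucket. A hash table maps each tuple that occurs to the rank of the first key of its bucket. It has $O(gn/B)$ entries and takes $O(gn\log n/\ell^2)=O(n)$ bits.
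\end{proof}

\subsection{Constant-Time Jumps to Arbitrary Positions}

A hint for every position would cost $n\log(g\lambda)$ bits. We now remove the dependence on $g$.

\begin{lemma}\label{lem:core}
Let $h\le g$ be powers of two, where $g=\Omega(\sqrt{\log_\sigma n})$ and $g=O(\log n)$. There is a structure of
\[
O\big(n\log\log\lambda+(n/h)\log\lambda\big)
\]
bits for the following query. Given $\ISA[s]$, where $s\in[2g\dd n)$ is a multiple of $g$, and a multiple $k\in(g\dd2g]$ of $h$, return $\ISA[s-k]$. It uses $O(1)$ time and $O(1)$ text operations within $T[s-2g\dd s)$.
\end{lemma}

\begin{proof}
Write $j=s-k$. Let $g_0=g$. For $i=1,2$, let $g_i$ be the smallest power of two that is at least $\max\{h,\log g_{i-1}\}$. Let $g_3=h$. Each $g_i$ divides $g_{i-1}$, and $g_2=O(h+\log\log\log n)$.

Let $j_0=s$, and for $i\ge1$ let $j_i$ be the smallest multiple of $g_i$ that is at least $j$. Then $j_3=j$, and the distances $j_{i-1}-j_i\le2g_{i-1}$ can be computed from $k$. We jump from $j_{i-1}$ to $j_i$, unless they coincide, by Lemma~\ref{lem:jump} with parameter $g_{i-1}$. Its set $Q$ consists of all admissible pairs whose distance is a multiple of $g_i$, so it takes
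\begin{equation}\label{eq:cost}
O\big(n+(n/g_i)\log(g_{i-1}\lambda)\big)
\end{equation}
bits. For $i=1,2$ this is $O(n+(n/h)\log\lambda)$, by the choice of $g_i$. If $\lambda\ge\log\log\log n$, then $g_2=O(h\lambda)$, so the same bound holds for $i=3$ and we are done.

\paragraph{Very Small Alphabets.}
Now suppose $\lambda<\log\log\log n$. We take $h=1$, which only adds queries, and show that $O(n\log\log\lambda)$ bits suffice. Here $g=(\log n)^{\Theta(1)}$, so $g_1=\Theta(\log\log n)$ and $g_2=\Theta(\log\log\log n)$. By~\eqref{eq:cost}, the first two jumps take $O(n)$ bits. Put
\[
\gamma=g_2,\qquad G=\gamma^2,\qquad M=\lfloor\sqrt{\log n}\rfloor .
\]
Then $G=o(g)$ and $2^{\lambda G}=(\log n)^{o(1)}$.

Take the set $A$ of Lemma~\ref{lem:sync}, and call its elements \emph{anchors}. We replace the third jump by one that goes from a multiple of $\gamma$ to an anchor less than $\gamma$ positions to its left. By Lemma~\ref{lem:jump}, it takes $O(n+(n/\gamma)\log(\gamma\lambda))=O(n)$ bits. We can now compute $\ISA[p]$ for every $p\in[j\dd s]$ that is an anchor or a multiple of $\gamma$. We choose $p$ as follows.
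\begin{enumerate}
\item[(a)] If $[j\dd j+G)$ contains an anchor, let $p$ be the first one.
\item[(b)] Otherwise, let $p$ be the smallest multiple of $\gamma$ that is at least $j$. By density, each string $T[i\dd i+3\gamma-1)$ with $j\le i\le j+G-\gamma$ has a period of at most $\gamma/3$. By the periodicity lemma, consecutive ones have the same smallest period. Hence $T[j\dd p+G)$ has a period of at most $\gamma/3$.
\end{enumerate}
By consistency, a table indexed by $T[j\dd j+G+2\gamma)$ tells which case holds and, in case~(a), gives $p-j$. The table takes $o(n)$ bits. If $p=j$ we are done. Otherwise it remains to evaluate~\eqref{eq:lf} for $X=T[j\dd p)$, where $|X|<G$.

\paragraph{Chunks.}
Cut the rows after every $M$th row, and also wherever the first $G$ characters of the suffix change. This gives $O(n/M)$ \emph{chunks}, whose boundaries we mark in a bit vector. For every chunk and every $X$ with $|X|<G$, we store $\COUNT[X]$ plus the number of rows before the chunk that are preceded by $X$. We store these values in full at every $\lceil\log n\rceil$th chunk, and elsewhere as $O(\log\log n)$-bit differences from the last full value. The space is $O((n/M)2^{\lambda G}\log\log n)=o(n)$ bits.

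Number the rows of each chunk from $0$, and suppose that $\ISA[p]$ is row $u$ of its chunk. We still need the number of rows $u'<u$ of this chunk that are preceded by $X$. For each of the two cases, we give the relevant chunks a \emph{description} of $o(\log n)$ bits that, together with $u$ and $X$, determines this number. The descriptions are concatenated and delimited by a bit vector. A table of $n^{o(1)}$ bits then returns the number in constant time.

\paragraph{Descriptions for Case (a).}
By consistency, the chunk of $\ISA[p]$ consists entirely of rows of anchors. We describe every such chunk. The \emph{label} of an anchor $a$ is the longest string $T[a-e\dd a)$ such that $e<G$ and $[a-e\dd a)$ contains no anchor. The labels have total length at most $n$.

Suppose an anchor $a$ in the chunk of $\ISA[p]$ is preceded by $X$. Then $T[a-|X|\dd a+G)=T[j\dd p+G)$. Since $[j\dd p)$ has no anchor, consistency shows that $[a-|X|\dd a)$ has none. So a row of this chunk is preceded by $X$ exactly when its label ends with $X$. The required number is therefore $\cnt(u,X)$, where $\cnt(u,Y)$ counts the rows $u'<u$ whose labels end with $Y$.

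For each string $Y$ with $|Y|<G$, form a string $S_Y$ as follows. Go through the rows of the chunk whose labels end with $Y$, in order, and write the character of the label before $Y$, or $0$ if the label equals $Y$. For empty $Y$ we have $\cnt(u,Y)=u$. If the label of $u$ ends with $cY$, then $S_Y[\cnt(u,Y)]=c$, and $\cnt(u,cY)$ is the number of earlier occurrences of $c$ in $S_Y$. Thus the structures of Lemma~\ref{lem:partial} for the strings $S_Y$ determine $\cnt(u,X)$ from $u$ and $X$, one character at a time.

The description consists of these structures and their lengths, each built for its own word size after padding $S_Y$ to length at least $\sigma$. There are $(\log n)^{o(1)}$ strings $Y$, so the padding and the lengths add $o(M)$ bits. If the labels of the chunk have total length $L\le MG$, then $\sum_Y|S_Y|\le M+L$ before padding. The description has $O((M+L)\log\log\lambda)=o(\log n)$ bits, and all descriptions together have $O(n\log\log\lambda)$ bits.

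\paragraph{Descriptions for Case (b).}
We describe every chunk whose common length-$G$ prefix has smallest period at most $\gamma/3$. Let $Z$ be the string of length $\gamma$ that extends this period to the left. In case~(b), the periodicity lemma shows that $X$ is a suffix of $Z$. For each row $u'$, let $e_{u'}$ be the length of the longest suffix of $Z$ that precedes it. The required number is $|\{u'<u:e_{u'}\ge|X|\}|$. The description has one bit per row, telling whether $e_{u'}=\gamma$, and it lists the other values in $\log\gamma$ bits each. Its length is $O(M\log\gamma)=o(\log n)$.

If $e_{u'}<\gamma$, the suffix of row $u'$ starts among the first $\gamma$ positions of a maximal periodic substring with period at most $\gamma/3$ and length at least $G$. By the periodicity lemma, two such substrings overlap in fewer than $\gamma$ positions, so there are $O(n/G)$ of them. Hence $O(n\gamma/G)=O(n/\gamma)$ values are listed, and these descriptions take $O(n)$ bits in total.
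\end{proof}

\section{ISA Encodings with Optimal Query Time}\label{sec:isa}

Both encodings choose a power of two $g$ and store $\ISA$ explicitly at the multiples of $g$ and at the last $3g$ positions. These \emph{samples} take $O((n/g)\log n)$ bits. For $j<n-2g$, define
\begin{equation}\label{eq:sk}
s_j=g(\lfloor j/g\rfloor+2)\in[2g\dd n),\qquad k_j=s_j-j\in(g\dd2g].
\end{equation}
If $h$ divides $j$, Lemma~\ref{lem:core} computes $\ISA[j]$ from the sample $\ISA[s_j]$ and $k_j$.

\subsection{An Index for the Packed Text}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:aux}]
Let $g$ be the smallest power of two with $g\ge\tau\log_\sigma n$, so that $g=O(\log n)$. The samples take $O((n/\tau)\log\sigma)$ bits, and a text operation on at most $2g$ characters takes $O(\tau)$ time.

If $\tau\le\lambda/\log\lambda$, use Lemma~\ref{lem:core} with $h=1$. It takes $O(n\log\lambda)\subseteq O((n/\tau)\log\sigma)$ bits and answers every query in $O(\tau)$ time.

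If $\tau>\lambda/\log\lambda$, let $h$ be the largest power of two with $h\le\min\{g,\log\lambda\}$. Since $g\ge\tau$, we have $h=\Theta(\log\lambda)$, so Lemma~\ref{lem:core} takes $O(n\log\log\lambda)$ bits. Given a position $j$ that is not sampled, round it up to a multiple of $h$ and compute $\ISA$ there in $O(\tau)$ time. Then return to $j$ by fewer than $h$ steps of the LF-mapping, reading each character from the text. These steps need $O(n\log\log\lambda)$ more bits and take $O(\log^2\lambda)\subseteq O(\lambda/\log\lambda)\subseteq O(\tau)$ time.

For $\SA$ queries, apply Lemma~\ref{lem:invert} with $\pi=\ISA$, $K=n$ and $b=\lceil\tau\log_\sigma n\rceil$.
\end{proof}

\subsection{Constant Time in Compressed Space}

With $h=1$, naming a long substring is the only step above that takes more than constant time. We remove this cost by storing the text differently. The first half of the next proof is standard block compression (see~\cite{GN06,FV07}). The second half is Prezza's replacement of a string by the fingerprints of its prefixes~\cite{Pre21}.

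\begin{lemma}\label{lem:text}
There is an encoding of $T$ that supports both text operations in $O(1)$ time and takes at most $nH_k+O(n\log\lambda+nk\lambda/D)$ bits for every $k\ge0$.
\end{lemma}

\begin{proof}
Split $T$ into $m=\lfloor n/D\rfloor$ blocks of $D$ characters, and store the remainder plainly. Since $\lambda=O(\log n)$, we have $\lambda/\log\lambda=O(\log n/\log\log n)$. It follows that $m\log\log n=O(n\log\lambda)$.

\emph{Compression.} Suppose the value $x\in[0\dd U)$, where $U=2^{D\lambda}$, is taken by $f_x>0$ blocks. Its \emph{class} is $c_x=\lceil\log_2(m/f_x)\rceil$. At most $2^c$ values have class $c$. Encode $x$ by $c_x$, in a fixed field of $O(\log\log n)$ bits, followed by the rank of $x$ within its class, in $c_x$ bits. This code is prefix-free. Let $C$ be the concatenation of the codewords of the blocks.

An indexable dictionary of $O(m\log\log n)$ bits locates the codewords in $C$. To decode them, we store the cumulative class sizes and an indexable dictionary of the integers $c_xU+x$. The dictionary takes $O(U\log\log n)\subseteq O(n\log\lambda)$ bits, because $U\le\max\{\sqrt n,2\sigma\}$.

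To bound $|C|$, give each block value a probability $P(x)$. Draw its first $\min\{k,D\}$ characters uniformly from $[0\dd\sigma]$, and draw each later character from the empirical distribution in $T$ given the preceding $k$ characters. By Gibbs' inequality and the definition of $H_k$,
\[
\sum_xf_x\log_2\frac m{f_x}\le\sum_xf_x\log_2\frac1{P(x)}\le nH_k+mk\lambda .
\]
Hence $|C|\le nH_k+mk\lambda+O(m\log\log n)$.

\emph{Fingerprints.} Apply Lemma~\ref{lem:prime} to $C$. Split $C$ into $W$-bit digits, padding the last one, and let $y_i$ be the value of the first $i$ digits modulo $q$. We store the $y_i$, in $W+1$ bits each, \emph{instead of} $C$. This adds $O(n)$ bits. Every digit is smaller than $q$, so digit $i$ equals $(y_i-2^Wy_{i-1})\bmod q$. We can therefore still decode any block in constant time, which supports reading.

The residue of any prefix of $C$ follows from one $y_i$ and part of the next digit. The residue of a substring of length $e=O(\log^2n)$ follows from two prefix residues and $2^e\bmod q$, which we tabulate.

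To name a substring of $T$, split it at block boundaries into a partial block, a sequence of whole blocks, and another partial block. Any of these may be empty. The name consists of the two partial blocks, together with the length and the residue of the part of $C$ that encodes the whole blocks. Substrings of equal length at positions congruent modulo $D$ split in the same way. By the choice of $q$, and because the code is prefix-free, they have equal names exactly when they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Store the text by Lemma~\ref{lem:text}, which also gives the extraction time. Let $g$ be the smallest power of two with $g\ge\log n$, so the samples take $O(n)$ bits. Lemma~\ref{lem:core} with $h=1$ takes $O(n\log\lambda)$ bits and answers $\ISA$ queries in constant time. The worst-case space bound follows from $nH_0\le n\log\sigma+O(\log n)$. For $\SA$ queries, apply Lemma~\ref{lem:invert} as before.
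\end{proof}

\section{SA Encodings with Sublogarithmic Query Time}\label{sec:sa}

This section proves Theorem~\ref{thm:sa}. We build an FM-index over blocks of about $\sqrt{\log_\sigma n}$ characters, and we reach a block boundary by inverting a jump. The inversion is cheap because the jumps split into permutations of small sets, much as in the rank and select structure of Golynski, Munro and Rao~\cite{GMR06}.

\paragraph{Data Structure.}
Let $g$ be the largest power of two with $g\le\max\{1,\frac12\sqrt{\log_\sigma n}\}$. Mark the rows of the multiples of $g$ in a bit vector. For each marked row $\ISA[s]$, in row order, store $T[s-g\dd s)$ as a base-$\sigma$ integer of $\lceil g\log\sigma\rceil$ bits, with a dummy value for $s=0$. This takes $n\log\sigma+O(n)$ bits and is our only copy of the text. When $g>1$, a table with $\sigma^g\le\sqrt n$ entries converts these integers to packed strings.

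Lemma~\ref{lem:jump}, applied to the pairs $(s,g)$, gives $\ISA[s-g]$ from $\ISA[s]$ in constant time. So from $\ISA[s]$ we obtain all of $T[s-2g\dd s)$ in constant time. This string has $O(\log n)$ bits, and its substrings serve as their own names. With $s_j$ and $k_j$ as in~\eqref{eq:sk}, Lemma~\ref{lem:core} with $h=1$ therefore evaluates
\[
F:(k_j,\ISA[s_j])\longmapsto\ISA[j]\qquad(0\le j<n-2g)
\]
in constant time, without knowing $j$. The two lemmas take $O(n\log\lambda)$ bits.

We store both directions of the map between positions and rows for the multiples of $\tau g^2$ and for the last $2g$ positions. This takes $O(n+(n/\tau)\log\sigma)$ bits. For any multiple $s$ of $g$, at most $\tau g$ jumps of length $g$ now give $\ISA[s]$ from $s$, or $s$ from $\ISA[s]$. One more evaluation of $F$ answers any $\ISA$ query, in $O(\tau g)$ time overall. To answer $\SA$ queries, it remains to invert $F$ in $O(\tau g)$ time, since $j=s_j-k_j$.

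\paragraph{Inverting the Jumps.}
Let $K=g\sigma^{2g}\lceil\log n\rceil$. Give each position $j<n-2g$ the \emph{color} $\lfloor\ISA[j+2g]/K\rfloor$. At most $K$ positions have the same color. Place these positions in two arrays.
\begin{enumerate}
\item In the first, $j$ has address $\ISA[j]$.
\item In the second, $j$ has address $(k_j-g-1)\lceil n/g\rceil+i$, where $i$ is the number of marked rows before $\ISA[s_j]$. This address and the pair $(k_j,\ISA[s_j])$ can be computed from each other in constant time, so we identify them.
\end{enumerate}
Each array has $O(g)$ unused addresses.

Group the positions of the first array by $T[j\dd j+2g)$. Group those of the second array by $k_j$ and $T[s_j\dd j+2g)$. Each array has at most $g\sigma^{2g}$ groups. A group is contiguous, apart from unused addresses, and $\ISA[j+2g]$ increases along it. If $K<n$, each array therefore splits into
\[
g\sigma^{2g}\lceil n/K\rceil+O(g)=O(n/\log n)
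\]
intervals of used addresses, each of a single color. If $K\ge n$, there is only one color, and there are $O(g)$ intervals.

Sort each array stably by color. Let $\alpha$ and $\beta$ be the resulting bijections from the used addresses of the first and second arrays to $[0\dd n-2g)$. Each is a translation on each interval. With bit vectors marking the intervals and their images, and one offset per interval, we evaluate $\alpha$, $\beta$ and their inverses in constant time using $O(n)$ bits.

The permutation $\pi=\alpha\circ F\circ\beta^{-1}$ can be evaluated in constant time. Each color occupies the same interval, of length at most $K$, in both sorted arrays, and $\pi$ maps this interval to itself. Moreover $\log K=O(g\lambda+\log\log n)=O(g\lambda)$, because $g\lambda=\Omega(\sqrt{\log n})$. By Lemma~\ref{lem:invert} with $b=\tau g$, we can compute $\pi^{-1}$ in $O(\tau g)$ time using $O(n+n\lambda/\tau)$ bits. Since $F^{-1}=\beta^{-1}\circ\pi^{-1}\circ\alpha$, this proves Theorem~\ref{thm:sa}.\qed

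\section{Query-Time Lower Bounds}\label{sec:lb}

Both proofs turn a structure that is too small into an impossibly short encoding of the text. They share one observation. Suppose a suffix is known to begin with a member of a family of strings of equal length, and $\COUNT[X]$ is known for every member $X$. Then the row $r$ of the suffix identifies that member: it is the largest $X$ in the family with $\COUNT[X]\le r$.

\subsection{Lower Bound in Terms of Auxiliary Space}

The following lemma implies the lower bound in Theorem~\ref{thm:aux}. Its restriction on $t$ is harmless, because $t>\frac18\log n$ already gives $t=\Omega(\tau)$. Demaine and L\'opez-Ortiz~\cite{DL03} used encoding arguments of this kind for pattern matching indexes.

\begin{lemma}
Let $2\le\sigma\le n$, and let $t$ be an integer with $1\le t\le\frac18\log n$. Suppose an $r$-bit index answers $\ISA$ queries with at most $t$ probes to the packed text, where reading the index is free. Then $r=\Omega((n/t)\log\sigma)$.
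\end{lemma}

\begin{proof}
Divide the text into \emph{slots} of $d=\lceil w/\lambda\rceil$ characters, so that a cell overlaps at most two slots. Group the slots into \emph{segments} of $4t$ consecutive slots. Take as many whole segments as fit before the sentinel, and fix the rest of the text. The number of slots is $N=\Theta(n\log\sigma/\log n)$.

Let $a=\lfloor\log n/(8t)\rfloor\ge1$. Restrict every slot to a fixed set of $2^a$ strings, which is possible since $\sigma^d\ge2^{w/2}$. There are $2^{Na}$ such texts, and a segment has at most $2^{4ta}\le\sqrt n$ possible values.

To encode a text, we first write its index and $\COUNT[X]$ for every possible segment value $X$. We then repeat the following round while fewer than $N/4$ slots are known to the decoder. Choose the first segment with fewer than $t$ known slots, which exists by averaging. Simulate the $\ISA$ query at its first position. Whenever a probed cell overlaps a slot that is still unknown, write that slot in $a$ bits. At most $2t$ slots are written, and the answer reveals the entire segment.

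Each round reveals at least $t$ slots without writing them, and it makes at most $6t$ slots known. So there are at least $N/(24t)$ rounds, and at least $N/24$ slots are revealed without being written. At the end we write all slots that are still unknown. The decoder can follow the same procedure, and therefore
\[
Na\le r+O(\sqrt n\log n)+\tfrac{23}{24}Na .
\]
Since $Na=\Theta((n/t)\log\sigma)=\Omega(n/\log n)$, the claim follows.
\end{proof}

\subsection{Lower Bound for Arbitrary Encodings}

We now prove Theorem~\ref{thm:lb}. As in~\cite{Gol09}, we erase a few cells and run the queries that avoid them. Their answers reveal most of the text. The rows that they leave unclaimed almost determine the set of short substrings of the missing parts, and we reassemble those parts from this set.

Suppose the encoding has $S$ cells. If $Sw>2n\log\sigma$ there is nothing to prove. If $Sw<n\log\sigma$, pad it to $\lceil n\log\sigma/w\rceil$ cells, and the bound below gives a contradiction. We may thus assume $n\log\sigma\le Sw\le2n\log\sigma$. For a large constant $C$, put
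\[
R=Ct\log t,\qquad\delta=\frac1{Ct^2R},\qquad K=\lfloor\log_\sigma(n/R)\rfloor,\qquad d=\lfloor K/2\rfloor .
\]
Hidden constants below may depend on $\sigma$ and on the bound for $w/\log n$, but not on $C$ or $c$.

\paragraph{Typical Texts.}
Let $m=\lfloor(n-1-K)/d\rfloor$. For $b\in[0\dd m)$, \emph{block} $b$ is the interval $[bd\dd(b+1)d)$. A \emph{fork} is an ordered pair $(j,j')$ of positions in blocks such that
\[
T[j]\ne T[j']\quad\text{and}\quad T[j+1\dd j+K)=T[j'+1\dd j'+K).
\]
Block $b$ is \emph{repetitive} if some string of length $d$ occurs twice in $T[bd\dd(b+1)d+K)$.

In a uniformly random text, two sentinel-free substrings of length $e$ at different positions are equal with probability $\sigma^{-e}$, even when they overlap. So the expected number of forks is at most $n^2\sigma^{1-K}=O(nR)$. The expected number of repetitive blocks is at most $m(d+K)^2\sigma^{-d}=n^{1/2+o(1)}$. By Markov's inequality, at least half of all texts have $O(nR)$ forks and at most $n^{1/2+o(1)}$ repetitive blocks. Call these texts \emph{typical}.

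\begin{lemma}\label{lem:fork}
If block $b'$ is not repetitive, then for every block $b$ there is at most one fork $(j,j')$ with $j$ in $b$ and $j'$ in $b'$.
\end{lemma}
\begin{proof}
Let $(j,j')$ and $(i,i')$ be such forks, with $j\le i$. The string $T[i+1\dd j+K)$ has length at least $K-d\ge d$. It occurs at $i'+1$ and at $j'+1+(i-j)$, both times within $T[b'd\dd(b'+1)d+K)$. Hence $i'=j'+(i-j)$. If $i>j$, the match in the first fork gives $T[i]=T[i']$, which contradicts the second fork. So the two forks coincide.
\end{proof}

\paragraph{Erasing Cells.}
Fix a typical text. The \emph{block query} of $b$ is $\ISA[bd]$. A cell is \emph{light} if at most $2mt/S=O(t)$ block queries probe it. At least $S/2$ cells are light. Form a set $E$ by including each light cell independently with probability $\delta$. All probabilities below are over $E$. We use three terms.
\begin{itemize}
\item Block $b$ is \emph{lost} if its block query probes $E$ and none of the blocks $b-2,b-1,b$ is repetitive.
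\item Position $j$ is \emph{hidden} if $[j\dd j+K)$ meets a lost block.
\item The suffix at $j$ is \emph{dirty} if $j$ is hidden or the query $\ISA[j]$ probes $E$. Otherwise it is \emph{clean}.
\end{itemize}
If $j$ is in block $b$, then $[j\dd j+K)$ meets no blocks other than $b,b+1,b+2$. Therefore a hidden position lies in a block that is not repetitive, and each suffix is dirty with probability at most $4\delta t$.

\paragraph{The Message.}
We encode the text in four parts.

\emph{Part 1: the surviving cells.} Write $|E|$, the set $E$, and the contents of all other cells. We use the inequality
\begin{equation}\label{eq:binom}
\binom{x+y}{x}\le\theta^{-x}(1-\theta)^{-y}\qquad(0<\theta<1).
\end{equation}
The expected size of $E$ lies between $\delta S/2$ and $\delta S$. By~\eqref{eq:binom} with $\theta=\delta$, the expected length of this part is at most
\[
Sw-\delta Sw/2+O(\delta S\log(1/\delta)+\log n).
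\]
The decoder can now run every query until it either finishes or first probes $E$.

\emph{Part 2: the blocks that are not lost.} Write $\COUNT[X]$ for all $X\in[1\dd\sigma]^d$. Write the index and contents of each repetitive block, the contents of the two blocks after it, and the tail $T[md\dd n)$. This takes at most $n^{1/2+o(1)}$ bits. The decoder now knows which blocks are lost. By the observation at the start of this section, it knows all the text outside them. It also knows which positions are hidden, which suffixes are dirty, and the row of every clean suffix.

\emph{Part 3: the substrings at hidden positions.} Call the $\sigma^K\le n/R$ strings in $[1\dd\sigma]^K$ \emph{separators}. Let $\mathcal L$ be the sorted list of all suffixes and separators, in which a separator precedes the suffixes that begin with it. For a suffix at a position that is not hidden, the decoder knows its first $K$ characters, or all of it if it is shorter. So it knows how many separators precede that suffix. For a clean suffix it also knows the row, and hence the exact place in $\mathcal L$.

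The clean suffixes cut $\mathcal L$ into gaps, and the decoder knows how many separators and how many dirty suffixes each gap contains. Call a separator \emph{ambiguous} if its gap contains a dirty suffix. In that case the nearest suffix before it or the nearest suffix after it in $\mathcal L$ is dirty. These two suffixes do not depend on $E$, so each separator is ambiguous with probability at most $8\delta t$.

Suppose there are $x$ ambiguous separators and $y$ dirty suffixes. The decoder knows $x$ and $y$. We write the pattern in which these items are interleaved, using $\lceil\log_2\binom{x+y}x\rceil$ bits. By~\eqref{eq:binom} with $\theta=1/R$, the expected length of this part is
\[
O\big(\delta tn(\log R)/R\big).
\]
The decoder now knows how many suffixes lie between each separator and the next one, or the end of the list. It subtracts the suffixes at positions that are not hidden, and so obtains the set
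\[
\mathcal U=\{T[j\dd j+K):j\text{ is hidden}\}.
\]

\emph{Part 4: reassembly.} The decoder fills in the lost blocks from right to left. On reaching a position $j$ of a lost block, it knows $Y=T[j+1\dd j+K)$. Position $j$ is hidden, so $T[j]Y\in\mathcal U$. If only one character $a$ satisfies $aY\in\mathcal U$, then $T[j]=a$. Otherwise the message supplies $T[j]$, in $O(1)$ bits. In that case $j$ is the first position of a fork whose two positions are hidden. It remains to count such forks.

Let $P_b$ be the set of light cells probed by the block queries of those blocks among $b,b+1,b+2$ that exist. Then $|P_b|\le3t$, and a position of block $b$ is hidden only if $E$ meets $P_b$. A fork with positions in blocks $b$ and $b'$ therefore has both positions hidden with probability at most
\[
\delta\,|P_b\cap P_{b'}|+9\delta^2t^2 .
\]
The probability is zero if $b'$ is repetitive. Otherwise, by Lemma~\ref{lem:fork}, the pair $(b,b')$ has at most one fork. Each light cell belongs to $O(t)$ of the sets $P_b$, so $\sum_{b,b'}|P_b\cap P_{b'}|=O(St^2)$. Since there are $O(nR)$ forks, the expected length of this part is
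\[
O(\delta St^2+\delta^2t^2nR).
\]

\paragraph{Bounding the Length.}
Recall that $Sw=\Theta(n)$ and $1/\delta=\log^{O(1)}n$. Adding the four parts, the expected length of the message is at most
\[
Sw-\frac{\delta Sw}2+\delta n\cdot O\!\left(\frac{t^2}{w}+\frac{t\log R}R+\delta t^2R\right)+o(\delta n).
\]
The three terms in parentheses are $O(c^2)$, $O((\log C)/C)$ and $1/C$. For $C$ large and $c$ small, the expected length is therefore at most $Sw-\delta n/4$. For each typical text, fix a set $E$ that achieves this length. The message determines the text, and there are at least $\sigma^{n-1}/2$ typical texts. Consequently,
\[
Sw\ge n\log\sigma+\delta n/4-O(1)=n\log\sigma+\Omega\big(n/(t^3\log t)\big).
\]
This proves Theorem~\ref{thm:lb}.\qed

\section{Concluding Remarks}\label{sec:end}

We have determined the optimal $\ISA$ query time for every auxiliary budget down to $n\log\log\log\sigma$ bits, and the alphabet sizes for which constant time is possible in succinct space. We do not know whether the term $n\log\log\log\sigma$ can be dropped from Theorem~\ref{thm:aux}, which would give $O(\log\sigma)$ time with $O(n)$ auxiliary bits. The term enters only through Lemma~\ref{lem:partial}. Monotone minimal perfect hashing has a matching space lower bound~\cite{AFK23}, but that bound does not apply to an index that can read the text. For growing alphabets, the exact redundancy needed for constant time also remains open. Finally, we have not studied construction time, and it would be interesting to match the sublinear-time construction of~\cite{KK26a} in succinct space.

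\end{document}
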